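\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,stmaryrd,geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Zm}{\mathbb Z_{\max}}
\newcommand{\A}{\mathcal A}
\newcommand{\Rad}{\mathcal R}
\newcommand{\Lin}{\mathcal L}
\newcommand{\norm}[1]{\left\Vert #1\right\Vert}
\newcommand{\fonc}[1]{\llbracket #1\rrbracket}

\title{Joint spectral radii of tropical matrices and\\ context-sensitive real numbers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The joint spectral radius of a finite set of matrices over
$\Zm=(\Z\cup\{-\infty\},\max,+)$ is the least growth rate of their products.
Daviaud, Guillon and Merlet asked whether it is always rational, or whether its
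values can be described in terms of computability. In this paper, we show that
they are governed by nondeterministic linear space. Every finite joint spectral
radius is computable in nondeterministic linear space. Conversely, every real
number computable in sublinear space, or in linear space and time $O(2^{\gamma n})$
with $\gamma<1$, is the joint spectral radius of two matrices. For sequences of
digits the description is exact: a sequence of zeros and ones is the expansion of
a joint spectral radius in some base $b\ge3$ if and only if it is
context-sensitive, and two matrices of a fixed dimension suffice. The same results
hold for the logarithm of the lower spectral radius of nonnegative rational matrices.
\end{abstract}

\section{Introduction}

A max-plus automaton assigns to a word the largest total weight of an accepting
run that reads it. Its transition tables are matrices over the tropical semiring
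$\Zm$, and reading a word amounts to multiplying them. When letters stand for
tasks and weights for durations, the value of a word is the completion time of a
schedule~\cite{Gaubert}. The best time per task that can be achieved in the long
run is the \emph{joint spectral radius} of the matrices. We ask which real numbers
arise in this way from integer weights. Up to a linear change of precision, the
answer is: those that a nondeterministic machine can compute in linear space.

\paragraph*{Values of the joint spectral radius}
The radius is rational for a single matrix, and for matrices without infinite
entries~\cite{Gaubert,DGM}. In general it is NP-hard to approximate~\cite{BGT}.
Starting from Krob's undecidability theorem~\cite{Krob}, Daviaud, Guillon and
Merlet~\cite{DGM} proved that its comparison with $0$ is undecidable. They also
deduced from~\cite{CD} that it is always a computable real number. They asked
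whether it is always rational or, if not, whether the set $\Rad$ of its values has
a computability-theoretic characterisation.

Theorem~\ref{t:main} places $\Rad$ between two classes that differ only by a
constant in an exponent. Every element of $\Rad$ can be approximated within
$2^{-n}$ nondeterministically in space $O(n)$, hence in time $O(2^{\gamma n})$ for
some $\gamma$. Every number for which one can take $\gamma<1$ belongs to $\Rad$.
Thus $\Rad$ contains all real algebraic numbers, $e$ and $\pi$, but not all
computable numbers. We do not know whether either inclusion is an equality. Our
models for this kind of statement are the descriptions of the exponents of Dehn
functions~\cite{SBR} and of the entropies of multidimensional shifts of finite
type~\cite{HM}.

\paragraph*{Digits and restriction on the parameters}
The constant in the exponent disappears when the base of numeration is allowed to
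vary. We obtain an exact characterisation: the sequences of zeros and ones that
occur as expansions of joint spectral radii, in some base $b\ge3$, are the
context-sensitive ones (Theorem~\ref{t:digits}). All of them occur for pairs of
matrices of one fixed dimension. Both theorems carry over to ordinary products of
nonnegative matrices (Theorem~\ref{t:nonneg}).

\paragraph*{Approximation by short products}
The upper bound comes from a scaling property. Every word of length $n$ can be
replaced by one of about half the length whose matrix is at most half the
original, up to an error $O(n^{1-c})$. Consequently, products of length at most
$N$ reach the radius within $O(N^{-c})$. As in the approximation algorithm of
Colcombet and Daviaud~\cite{CD}, the induction follows Simon's factorisation
forests~\cite{Simon}.

\paragraph*{Encoding of machines}
Undecidability proofs for max-plus automata write counters in unary and use the
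weights to compare neighbouring blocks~\cite{ABK,DGM}; see also~\cite{DDGRT} for
mean-payoff games. We combine this technique with the base-four encoding of
stacks due to Siegelmann and Sontag~\cite{SS}. To prescribe an exact value, it is
not enough to detect errors. The penalty for an error must exceed all that it can
gain, while the total length of the computation stays bounded in terms of the
initial unit. We achieve this by computing the successive digits at geometrically
decreasing scales.

\paragraph*{Organisation of the paper}
Section~\ref{s:def} fixes the notation. The main results and their consequences
are stated in Section~\ref{s:results}. The upper bound is proved in
Section~\ref{s:short}. Section~\ref{s:encoding} contains the encoding of machines
and completes the proofs.

\section{Definitions and first properties}\label{s:def}

\subsection{Tropical matrices}

The tropical product is $(M\otimes M')_{pq}=\max_t(M_{pt}+M'_{tq})$. We write
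$\norm M$ for the largest entry of $M$. Following~\cite{DGM}, the \emph{joint
spectral radius} of a finite set $\Gamma$ of $d\times d$ matrices over $\Zm$ is
\[
\rho(\Gamma)=\lim_{n\to\infty}\frac1n\min_{M_1,\dots,M_n\in\Gamma}
\norm{M_1\otimes\dots\otimes M_n}.
\]
We denote by $\Rad$ the set of its finite values, for all $d$ and $\Gamma$.

For a finite set $\Gamma$ of nonnegative rational matrices, with the ordinary
product, let
\[
\rho_+(\Gamma)=\lim_{n\to\infty}\frac1n\min_{M_1,\dots,M_n\in\Gamma}
\log_2\norm{M_1\cdots M_n}.
\]
This is the logarithm of the \emph{lower spectral radius}. Both limits exist by
Fekete's lemma. For a tropical matrix $M$, we write $2^M$ for the matrix with
entries $2^{M_{pq}}$, where $2^{-\infty}=0$.

\subsection{Max-plus automata}

A \emph{max-plus automaton} $\A$ with $d$ states consists of a morphism $\mu$ from
$\Sigma^*$ to the $d\times d$ matrices over $\Zm$, a row vector $I$ and a column
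vector $F$, both with entries in $\{0,-\infty\}$. It computes
$\fonc\A(w)=I\otimes\mu(w)\otimes F$, the largest weight of an accepting run on
$w$. The maximum of finitely many such functions is computed by the disjoint union
of the automata.

\subsection{Context-sensitive numbers}

The context-sensitive languages are those accepted in nondeterministic linear
space~\cite{Kuroda}. They are closed under
complement~\cite{Immerman,Szelepcsenyi}. A sequence $(\varepsilon_n)_{n\ge1}$ of
zeros and ones is \emph{context-sensitive} if the language
$\{1^n\mid\varepsilon_n=1\}$ is.

An \emph{approximator} for a real number $\alpha$ is a nondeterministic Turing
machine such that, on input $1^n$:
\begin{itemize}
\item every run uses space $O(n)$, output included;
\item every accepting run outputs an integer $m\ge2^n\alpha$;
\item some accepting run outputs an integer $m\le2^n\alpha+2$.
\end{itemize}
Let $\Lin$ be the set of real numbers that have an approximator. For $\gamma>0$,
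let $\Lin_\gamma$ be the set of those for which the run in the last item can be
chosen with $O(2^{\gamma n})$ steps. A shortest run with a given output repeats no
configuration, so $\Lin=\bigcup_{\gamma}\Lin_\gamma$.

\begin{lemma}\label{l:digits}
Let $b\ge3$ be an integer and $\varepsilon_n\in\{0,1\}$. If
$\alpha=\sum_{n\ge1}\varepsilon_nb^{-n}$ belongs to $\Lin$, then $(\varepsilon_n)$
is context-sensitive.
\end{lemma}

\begin{proof}
By closure under complement, one can guess an output of an approximator and verify
that there is no smaller one, in nondeterministic linear space. Doing so on an
input of length $O(n)$ yields a rational $q$ with
$\alpha\le q<\alpha+b^{-n}/2$. Since $\sum_{i>n}\varepsilon_ib^{-i}\le b^{-n}/2$,
we have $\varepsilon_n=\lfloor b^nq\rfloor\bmod b$.
\end{proof}

\section{Characterisation of the joint spectral radii}\label{s:results}

\subsection{Values}

\begin{theorem}\label{t:main}
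We have
\[
\bigcup_{\gamma<1}\Lin_\gamma\ \subseteq\ \Rad\ \subseteq\
\bigcup_{\gamma<\infty}\Lin_\gamma=\Lin .
\]
Every number in the left-hand set is the joint spectral radius of two matrices.
\end{theorem}

\begin{corollary}
The set $\Rad$ contains every real number that a deterministic machine
approximates within $2^{-n}$ in work space $o(n)$, or in linear space and
polynomial time. In particular, it contains $e$, $\pi$ and all real algebraic
numbers.
\end{corollary}

\begin{proof}
In both cases the running time is $2^{o(n)}$, and an integer within $1$ of
$2^n\alpha$ gives a suitable output after adding $1$. For the examples, use
bisection, the exponential series and Machin's formula, on numbers of $O(n)$ bits.
\end{proof}

\subsection{Digits and restriction on the parameters}

\begin{theorem}\label{t:digits}
There is an integer $d_0$ such that, for every sequence $(\varepsilon_n)_{n\ge1}$
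of zeros and ones, the following are equivalent.
\begin{enumerate}
\item\label{i:cs} The sequence is context-sensitive.
\item\label{i:some} For some integer $b\ge3$, the number $\sum_n\varepsilon_nb^{-n}$
belongs to $\Rad$.
\item\label{i:all} For every sufficiently large integer $b$, the number
$\sum_n\varepsilon_nb^{-n}$ is the joint spectral radius of two $d_0\times d_0$
matrices over $\Zm$.
\end{enumerate}
\end{theorem}

Some computable sequences are not context-sensitive, so some computable numbers
lie outside $\Rad$. Theorem~\ref{t:digits} also tells how hard an individual radius
can be to compute. Let $\mathrm{E}$ and $\mathrm{ESPACE}$ be the classes of
languages decidable in deterministic time and space $2^{O(n)}$, respectively.

\begin{corollary}
All elements of $\Rad$ are computable in polynomial time if and only if
$\mathrm E=\mathrm{ESPACE}$.
\end{corollary}

\begin{proof}
We use the padding argument of Book~\cite{Book}. Suppose that
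$\mathrm E=\mathrm{ESPACE}$, and let $m_n$ be the least output on $1^n$ of an
approximator for $\alpha\in\Rad$. By Savitch's theorem, $m_n$ is computable in
space $O(n^2)$. Finding its $i$th bit, with $n$ and $i$ given in binary, is thus in
$\mathrm{ESPACE}$, and so takes time polynomial in $n+i$.

Conversely, a language in $\mathrm{ESPACE}$ can be seen as a set $S$ of positive
integers such that $N\in S$ is decidable in space $O(N^a)$, for an integer $a\ge1$.
Put $\varepsilon_n=1$ if and only if $n=N^a$ with $N\in S$. This sequence is
context-sensitive, so it is the expansion in some base $b\ge3$ of an element of
$\Rad$. If that number is computable in polynomial time, then so is
$\varepsilon_n$, by the formula in the proof of Lemma~\ref{l:digits}. Hence
$S\in\mathrm E$.
\end{proof}

\subsection{Nonnegative matrices}

\begin{theorem}\label{t:nonneg}
Theorems~\ref{t:main} and~\ref{t:digits} remain true when matrices over $\Zm$ are
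replaced by nonnegative rational matrices, and $\rho$ by $\rho_+$.
\end{theorem}

The next two sections treat both kinds of matrices together.

\section{Approximation by short products}\label{s:short}

Fix a finite alphabet $\Sigma$ and a map $\mu$ from $\Sigma^+$ to the $d\times d$
matrices over $\mathbb R\cup\{-\infty\}$. We assume that, for some integer $B\ge1$
and all nonempty words $u,v$,
\begin{gather}
\text{the finite entries of $\mu(u)$ lie in $[-B|u|,B|u|]$},\label{e:size}\\
\mu(u)\otimes\mu(v)\le\mu(uv)\le B+\mu(u)\otimes\mu(v)\quad\text{entrywise}.
\label{e:almost}
\end{gather}
This holds for tropical products, and for the entrywise logarithms of ordinary
products of nonnegative matrices. By \eqref{e:almost} and Fekete's lemma, the
quantity $\rho(\Gamma)$ or $\rho_+(\Gamma)$ equals
\[
\rho=\inf_{w\in\Sigma^+}\varphi(w),\qquad\text{where}\quad
\varphi(w)=\frac{\norm{\mu(w)}+B}{|w|}.
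\]
Constants in this section may depend on $\mu$, but not on the words. Matrix
indices are called \emph{states}.

\subsection{Halving a word}

The \emph{support} of $w$ is the relation
$\{(p,q)\mid\mu(w)_{pq}\ne-\infty\}$. By \eqref{e:almost}, taking supports is a
morphism into a finite semigroup. A nonempty word $v$ is an \emph{$e$-half} of $w$
if it has the same support and
\[
\mu(v)_{pq}\le\tfrac12\mu(w)_{pq}+e
\]
for all $(p,q)$ in this support.

\begin{lemma}\label{l:half}
There are $C>0$ and $c\in(0,1/2]$ such that every $w\in\Sigma^+$ has a
$C|w|^{1-c}$-half.
\end{lemma}

\begin{proof}
Give letters height $0$. A word has height at most $h+1$ if it is a product of at
most two words of height at most $h$, or of any number of such words that all have
the same idempotent support. Simon's theorem~\cite{Simon}, valid for any morphism
into a finite semigroup, says that the heights of all words are bounded. We may
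therefore argue by induction on the height. A letter is a $B/2$-half of itself, so
we start with $c=1/2$. Each step will replace $c$ by $c/3$ and enlarge $C$.

Let $w=w_1\cdots w_m$ have length $n$, and suppose that each \emph{block} $w_j$ has
a $C|w_j|^{1-c}$-half. By \eqref{e:almost} and concavity, the product of these
halves is an $e$-half of $w$, with
\begin{equation}\label{e:product}
e=(C+B)\sum_j|w_j|^{1-c}\le(C+B)\,m^cn^{1-c}.
\end{equation}
Put $R=\lceil n^{1/3}\rceil$. If $m\le2R$, then $e=O(n^{1-c/3})$ and we are done.
So assume that $m>2R$ and that all blocks have the same idempotent support $E$.
The relation $E$ is transitive. Call a state $p$ \emph{recurrent} if $(p,p)\in E$.
The recurrent states fall into at most $d$ \emph{classes}, two states $p,q$ being
in the same class if $(p,q),(q,p)\in E$.

\emph{Cutting the word.}
Form $k=\lfloor m/2R\rfloor$ groups of $2R$ consecutive blocks, leaving the
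remaining blocks at the end. Divide each group into $R$ pairs of consecutive
blocks. In each group, \emph{mark} the two blocks of a pair of least total length,
and cut between them. This gives $w=u_0u_1\cdots u_k$, where each \emph{piece}
$u_i$ has at most $4R$ blocks. Every piece but $u_k$ ends with a marked block, and
every piece but $u_0$ begins with one. For the \emph{inner} pieces
$u_1,\dots,u_{k-1}$, these two blocks are distinct. Let $\delta_i$ be $3B$ times
the total length of the marked blocks in $u_i$. Then
\[
\sum_i\delta_i\le3Bn/R.
\]

\emph{Moving an endpoint.}
Write a piece as $u=yz$, where $z$ is its last block, and let $(p,t)\in E$. There
is a state $p'$ with $(p',t)\in E$ such that
\begin{equation}\label{e:move}
\mu(u)_{ps}\ge\mu(u)_{pt}-3B|z|\qquad\text{whenever }(p',s)\in E.
\end{equation}
Indeed, take $p'=p$ if $y$ is empty, and otherwise let $p'$ maximise
$\mu(y)_{pp'}+\mu(z)_{p't}$; then apply \eqref{e:size} and \eqref{e:almost}. The
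symmetric statement holds for the first block. This has two consequences.

\begin{enumerate}
\item[(a)] Let $u_i$ be inner and let $S$ be a class. By transitivity, we can move
each endpoint freely within $S$. So all entries of $\mu(u_i)$ on $S\times S$ are
within $\delta_i$ of their maximum, which we denote by $g_S(i)$.
\item[(b)] Let $i<j$ and $(p,t),(t,q)\in E$. In the entries $\mu(u_i)_{pt}$ and
$\mu(u_j)_{tq}$, we can replace $t$ by a recurrent state $s$. The first entry loses
at most $3B$ times the length of the last block of $u_i$, and the second at most
$3B$ times that of the first block of $u_j$. To see this, take $p'$ from
\eqref{e:move} and $q'$ from its symmetric version. Then $(p',q')\in E=E^{d+2}$.
A path of length $d+2$ from $p'$ to $q'$ repeats an intermediate state $s$, and
$(p',s),(s,s),(s,q')\in E$.
\end{enumerate}

\emph{Construction of the half.}
Call a piece \emph{small} if it is inner and has length less than $R^2$. Replace
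each piece $u_i$ that is not small by the $e_i$-half given by \eqref{e:product}.
These pieces contain at most $4R(n/R^2+2)=O(n^{2/3})$ blocks altogether. By
concavity again, $\sum e_i=O(n^{1-c/3})$.

For a small piece, the vector $g(i)=(g_S(i))_S$ has squared Euclidean norm at most
$dB^2R^2|u_i|$. Choose signs $\sigma_i=\pm1$ for the small pieces from left to
right, so that $\sigma_ig(i)$ has nonpositive inner product with the sum of the
previous signed vectors. Every partial sum then has norm at most $BR\sqrt{dn}$.
Hence, for every interval $J$ and every class $S$,
\begin{equation}\label{e:signs}
\Big|\sum_{i\in J,\ u_i\text{ small}}\sigma_ig_S(i)\Big|\le2BR\sqrt{dn}.
\end{equation}
Keep a small piece if its sign is $+1$, and erase it otherwise. The resulting word
$v$ is nonempty and has support $E$.

\emph{Estimate of the entries.}
Let $(p,q)\in E$. By \eqref{e:almost}, we can choose states at the junctions of the
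surviving pieces so that $\mu(v)_{pq}$ is at most $kB$ plus the sum of the
corresponding entries. Bound the entry of each halved piece by half the same entry
of $\mu(u_i)$, plus $e_i$. Next, use (b) to make the junction states recurrent, one
after the other. The total loss is at most $\sum\delta_i$. Finally, put back each
erased piece as a loop at the state of its junction. We obtain states
$p=p_0,p_1,\dots,p_{k+1}=q$, with $p_1,\dots,p_k$ recurrent, such that the numbers
$\omega_i=\mu(u_i)_{p_ip_{i+1}}$ are finite and
\[
\mu(v)_{pq}\le kB+\sum e_i+\sum\delta_i+\frac12\sum_{i=0}^k\omega_i
+\frac12\sum_{u_i\text{ small}}\sigma_i\omega_i .
\]
By \eqref{e:almost}, $\sum_{i=0}^k\omega_i\le\mu(w)_{pq}$. By transitivity, the
sequence $p_1,\dots,p_k$ never returns to a class that it has left. The inner
indices therefore split into at most $d$ intervals, on each of which $p_i$ and
$p_{i+1}$ lie in a fixed class, and fewer than $d$ other indices. Now (a),
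\eqref{e:signs} and \eqref{e:size} give
\[
\sum_{u_i\text{ small}}\sigma_i\omega_i\le2dBR\sqrt{dn}+\sum\delta_i+dBR^2
=O(n^{5/6}).
\]
Since $k=O(n^{2/3})$ and $5/6\le1-c/3$, the word $v$ is an $O(n^{1-c/3})$-half
of $w$.
\end{proof}

\subsection{Computation in linear space}

\begin{proposition}\label{p:upper}
If $\rho$ is finite, then $\min_{1\le|w|\le N}\varphi(w)=\rho+O(N^{-c})$ for some
$c>0$, and $\rho\in\Lin$.
\end{proposition}

\begin{proof}
Add two isolated states to $\mu(w)$, with diagonal entries $|w|$ and $-|w|$. This
preserves \eqref{e:size} and \eqref{e:almost}. Lemma~\ref{l:half}, applied to the
enlarged map, gives for each $w$ of length $n$ a word $v$ with
\[
\big||v|-n/2\big|\le Cn^{1-c}\qquad\text{and}\qquad
\norm{\mu(v)}\le\tfrac12\norm{\mu(w)}+Cn^{1-c},
\]
where $\mu$ is the original map. As $\rho$ is finite, $|\varphi(w)|\le2B$. For large
$n$, we thus have $|v|\le2n/3$ and $\varphi(v)\le\varphi(w)+O(n^{-c})$. Let $N$ be
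large. Start from any word and halve it until its length is at most $N$. The total
increase of $\varphi$ is $O\big(N^{-c}\sum_{j\ge0}(2/3)^{jc}\big)=O(N^{-c})$. Taking
the infimum over the starting word proves the first claim.

On input $1^n$, take $N=2^{O(n)}$ for which this error is at most $2^{-n-1}$. Guess
a word $w$ of length at most $N$, letter by letter. Store only its length and an
entrywise upper bound on $\mu(w)$ with error at most $|w|2^{-n-1}$. This takes
$O(n)$ bits. In the tropical case the entries are exact integers. In the
nonnegative case each update has the form $\log_2\sum_t2^{x_t}$, which can be
evaluated from above within $2^{-n-1}$ in linear space. This function is monotone
and commutes with the addition of constants, so the errors only add up. We obtain
$\varphi'$ with $\varphi(w)\le\varphi'\le\varphi(w)+2^{-n-1}$, and output
$\lceil2^n\varphi'\rceil$. This machine is an approximator for $\rho$.
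\end{proof}

\section{Encoding of stack machines into max-plus automata}\label{s:encoding}

\paragraph*{Printing machines}
A \emph{printer} has a nondeterministic finite control with an initial state, and
$r$ stacks over the alphabet $\{1,3\}$ with given initial contents. A transition
pushes a symbol on a stack, pops a specified symbol from a stack, prints an integer
(a \emph{digit}, possibly negative), or only changes the state. A \emph{path} is a
sequence of consecutive transitions from the initial state. It is a \emph{run} if
every pop finds the specified symbol on top of its stack.

Fix an integer $b\ge2$ and a rational $\alpha_0$. A finite path that prints
$c_1,\dots,c_n$ has \emph{value} $\alpha_0+\sum_{j=1}^nc_jb^{-j}$. Our aim is the
following result.

\begin{proposition}\label{p:encoding}
Let $\alpha$ be real. Suppose that a printer satisfies the following conditions,
for an integer $C\ge1$ and real numbers $\kappa,\tau\ge1$ with $\kappa\tau<b$.
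\begin{enumerate}
\item[(P1)] Every finite run has value at least $\alpha$.
\item[(P2)] Throughout a finite run that prints $n$ digits, the height $h$ of each
stack satisfies $4^h\le C\kappa^n$.
\item[(P3)] Some infinite run prints its $n$th digit within $C\tau^n$ steps for
every $n$, and the values of its prefixes tend to $\alpha$.
\end{enumerate}
Then there are matrices $M_0,M_1$ over $\Zm$ with
$\rho(\{M_0,M_1\})=\rho_+(\{2^{M_0},2^{M_1}\})=\alpha$. Their dimension depends only
on $r$ and on the finite control.
\end{proposition}

Adding an integer to all finite entries adds it to both radii. By shifting
$\alpha_0$, we may therefore assume that $-1\le\alpha<0$.

\paragraph*{From an automaton to two matrices}
For an alphabet $\Sigma=\{a_0,\dots,a_{k-1}\}$, put $\ell(a_i)=i+1$ and extend
$\ell$ additively to words. The separator $\star$ in the next proof comes
from~\cite{DGM}.

\begin{lemma}\label{l:pair}
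Let $\A$ have $d$ states and satisfy $\fonc\A(w)\ge\alpha\ell(w)$ for all
$w\in\Sigma^*$. Suppose that there are words $w_n$, with $2^{o(\ell(w_n))}$
accepting runs, such that $\ell(w_n)\to\infty$ and
$\fonc\A(w_n)/\ell(w_n)\to\alpha$. Then there are $kd\times kd$ matrices $M_0,M_1$
over $\Zm$ with $\rho(\{M_0,M_1\})=\rho_+(\{2^{M_0},2^{M_1}\})=\alpha$.
\end{lemma}

\begin{proof}
Add a letter $\star$ with $\mu(\star)=F\otimes I$. Encode $a_i$ by $0^i1$ and
$\star$ by $0^k$, and write $\overline w$ for the code of $w$. The new states are
the pairs $(q,i)$ with $0\le i<k$. The matrix $M_1$ leads from $(q,i)$ to $(q',0)$
with weight $\mu(a_i)_{qq'}$. The matrix $M_0$ leads from $(q,i)$ to $(q,i+1)$ with
weight $0$ if $i<k-1$, and from $(q,k-1)$ to $(q',0)$ with weight
$\mu(\star)_{qq'}$. All other entries are $-\infty$.

Every binary word has the form $x=\overline w0^i$, with $i<k$ and
$w=v_0\star\dots\star v_s$, where $v_j\in\Sigma^*$. Starting from the states
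$(q,0)$, we see that the tropical product along $x$ has an entry at least
\[
I\otimes\mu(w)\otimes F=\sum_j\fonc\A(v_j)\ge\alpha\sum_j\ell(v_j)\ge\alpha|x|.
\]
A sum of nonnegative terms is at least their maximum, so $\alpha\le\rho\le\rho_+$.

Now take $x_n=1\,\overline{\star w_n\star}$, of length $\ell(w_n)+2k+1$. After the
first letter, every path is in a state $(q,0)$. The two separators then force it to
follow an accepting run of $\A$ on $w_n$. So $x_n$ labels $2^{o(|x_n|)}$ paths, each
of weight at most $\norm{M_1}+\fonc\A(w_n)$. Hence $\rho_+\le\alpha$.
\end{proof}

\paragraph*{Linear encoding of the configurations}
A stack $\sigma_1\cdots\sigma_h$, with $\sigma_1$ on top, has \emph{code}
$\xi=\sum_i\sigma_i4^{-i}$. The code is $0$ if the stack is empty, lies in
$[1/4,1/2)$ if $\sigma_1=1$, and lies in $[3/4,1)$ if $\sigma_1=3$. Thus, for
$\sigma\in\{1,3\}$,
\begin{equation}\label{e:gap}
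\text{if $\sigma$ is not on top, then } 4\xi-\sigma\le-1
\text{ or } 4\xi-\sigma\ge2.
\end{equation}

Since $\kappa\tau<b$, we can choose a rational $\theta$ with
\[
\kappa/b\le\theta<1/\tau .
\]
We use vectors $X=(x^1,\dots,x^r,u,z)$. A configuration reached after $n$ digits,
with stack codes $\xi^1,\dots,\xi^r$, is represented \emph{at scale $U$} by
\begin{equation}\label{e:repr}
U\,(\theta^n\xi^1,\dots,\theta^n\xi^r,\theta^n,b^{-n}).
\end{equation}
Along a run, each transition $t$ acts on this vector by a rational linear map $L_t$:
\begin{itemize}
\item pushing $\sigma$ on stack $j$ replaces $x^j$ by $(x^j+\sigma u)/4$;
\item popping $\sigma$ from stack $j$ replaces $x^j$ by $4x^j-\sigma u$;
\item printing multiplies $x^1,\dots,x^r,u$ by $\theta$ and divides $z$ by $b$;
\item a change of state does nothing.
\end{itemize}
Let $X_{\mathrm{in}}$ represent the initial configuration at scale $1$.

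\paragraph*{Traces and their cost}
The alphabet $\Sigma$ consists of a padding letter $a_0$, one letter for each of the
$r+2$ coordinates, and one letter for each transition. A \emph{trace} is a word
\[
w=y_0t_1y_1\cdots t_my_m\qquad(m\ge0),
\]
where $t_1\cdots t_m$ is a path and the words $y_i$ contain no transition letter.
Counting the coordinate letters in $y_i$ gives a vector
$X_i=(x_i^1,\dots,x_i^r,u_i,z_i)$ of nonnegative integers. Put $U=u_0$, and define
the \emph{errors}
\[
e_0=|X_0-UX_{\mathrm{in}}|_\infty,\qquad
e_i=\max\Big(|X_i-L_{t_i}X_{i-1}|_\infty,\ \max_j\,(x_i^j-u_i)\Big)\quad(i\ge1),
\]
where $|\cdot|_\infty$ is the supremum norm. Let $e=\sum_{i=0}^me_i$. Let $c(t)$ be
the digit printed by $t$, or $0$ if $t$ does not print, and let $D=\max_t|c(t)|$.
The \emph{cost} of the trace is
\[
G(w)=\alpha_0U+\sum_{i=1}^mc(t_i)z_i+(12C+2)De .
\]
The next lemma says that no pattern of errors brings the cost below $\alpha U$.

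\begin{lemma}\label{l:sound}
Every trace satisfies $G(w)\ge\alpha U$.
\end{lemma}

\begin{proof}
Let $n_i$ be the number of printing transitions among $t_1,\dots,t_i$. By induction,
\begin{equation}\label{e:units}
|u_i-\theta^{n_i}U|\le e,\qquad
|z_i-b^{-n_i}U|\le\sum_{j\le i}e_j\,b^{-(n_i-n_j)} .
\end{equation}
The numbers $n_i$ are distinct for distinct printing steps. So the sum of the
second bound over these steps is at most $2e$. If $V$ is the value of the path, it
follows that
\begin{equation}\label{e:value}
G(w)\ge VU+12CDe .
\end{equation}
If the path is a run, we conclude by (P1).

Otherwise, let $t_i$ be the first pop that does not find its symbol $\sigma$. Put
$n=n_{i-1}$ and $K=C\kappa^n\ge1$. By (P1) applied to $t_1\cdots t_{i-1}$,
\[
V\ge\alpha-D\sum_{j>n}b^{-j}\ge\alpha-Db^{-n}.
\]
In view of \eqref{e:value}, it suffices to prove that $b^{-n}U\le12Ce$.

Consider the stack on which $t_i$ acts, and write $x_j$ for its coordinate in
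$X_j$. For $j<i$, let $\xi_j$ and $h_j$ be its code and its height after the run
$t_1\cdots t_j$, and let $\Delta_j=x_j-\xi_ju_j$. We have $|\Delta_0|\le e_0$. An
exact step multiplies $\Delta$ by $1/4$ for a push on this stack, by $4$ for a pop
from it, and by $\theta$ or $1$ otherwise. The error of step $j$ changes $\Delta$
by at most $2e_j$. By (P2),
\[
4^{h_j}|\Delta_j|\le4^{h_{j-1}}|\Delta_{j-1}|+2Ke_j\qquad(1\le j<i),
\]
so $|\Delta_{i-1}|\le2Ke$. At step $i$ we therefore have
\[
\big|x_i-(4\xi_{i-1}-\sigma)u_{i-1}\big|\le8Ke+e_i
\qquad\text{and}\qquad
0\le x_i\le u_i+e_i\le u_{i-1}+2e_i .
\]
In both cases of \eqref{e:gap}, this gives $u_{i-1}\le(8K+3)e$. By
\eqref{e:units}, $\theta^nU\le(8K+4)e\le12C\kappa^ne$. Since $\theta\ge\kappa/b$, we
obtain $b^{-n}U\le12Ce$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:encoding}]
The cost has the form
\[
G(w)=f_0(X_0)+\sum_{i=1}^mf_{t_i}(X_{i-1},X_i),
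\]
where $f_0$ and each $f_t$ are maxima of lists of rational linear forms. The
lengths of these lists depend only on $r$. Let $k=|\Sigma|$, and choose an integer
\[
P\ge k\Big(1+\frac{(r+2)C\tau}{1-\tau\theta}\Big)
\]
that clears the denominators of all these forms.

\emph{The automaton.}
There is a max-plus automaton that computes $PG(w)$ on traces and $-\infty$
elsewhere. It guesses a form $\lambda_0$ in the list of $f_0$ and, for each $i\ge1$,
a form $\lambda_i$ in the list of $f_{t_i}$. While it reads $y_i$, its state stores
$(t_i,\lambda_i)$ and a guess of $(t_{i+1},\lambda_{i+1})$, with special symbols for
the beginning and the end of the trace. The guessed transition must continue the
path, and is checked when the next transition letter is read. The coefficients of
$X_i$ in $P\sum_j\lambda_j$ are determined by the state, and serve as the weights of
the coordinate letters. The other letters have weight $0$. Maximising over the
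guesses gives $PG(w)$, and there are $2^{O(m)}$ accepting runs.

Take a second copy. Add $P$ to the weight of the letter for $u$ while $y_0$ is read,
and subtract $\ell(a)$ from the weight of every letter $a$. Take also a
deterministic automaton, with weights $0$, for the words that are not traces. The
union $\A$ of the three automata satisfies
\[
\fonc\A(w)=
\begin{cases}
PG(w)+\max\big(0,PU-\ell(w)\big)&\text{if $w$ is a trace,}\\
0&\text{otherwise.}
\end{cases}
\]
Its alphabet and its number of states depend only on $r$ and on the finite control.
We check the hypotheses of Lemma~\ref{l:pair}.

\emph{Lower bound.}
For a trace, Lemma~\ref{l:sound} and $-1\le\alpha<0$ give
\[
\fonc\A(w)\ge\alpha PU+\max\big(0,PU-\ell(w)\big)
\ge\alpha PU-\alpha\big(PU-\ell(w)\big)=\alpha\ell(w).
\]
For the other words, $\fonc\A(w)=0\ge\alpha\ell(w)$.

\emph{Almost optimal words.}
Stop the run of (P3) at its $n$th digit, after $m\ge n$ steps, and let $V_n$ be its
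value. Choose an integer $U\ge m^2$ for which all the vectors \eqref{e:repr} along
this run are integral. They define a trace with $e=0$ and cost $V_nU$. At most
$C\tau^{j+1}$ of these vectors come after exactly $j$ digits, and their coordinates
are at most $\theta^jU$. So the trace has at most
\[
m+(r+2)U\sum_{j\ge0}C\tau^{j+1}\theta^j\le PU/k
\]
letters. Since $\ell(a)\le k$ for every letter and $\ell(a_0)=1$, we can pad it to a
trace $w_n$ with $\ell(w_n)=PU$. Then $\fonc\A(w_n)/\ell(w_n)=V_n$, which tends to
$\alpha$. The number of accepting runs is $2^{O(m)}=2^{o(\ell(w_n))}$.
Lemma~\ref{l:pair} now gives the two matrices.
\end{proof}

\paragraph*{From Turing machines to printers}
Consider a nondeterministic Turing machine that can print digits from a finite set.
Represent each tape by two stacks, using codes of fixed length for the tape symbols
and for a bottom marker. This gives a printer that simulates the machine with a
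constant factor of overhead, both in time and in space.

\begin{proof}[Proof of Theorem~\ref{t:main}]
The second inclusion is Proposition~\ref{p:upper}. For the first, let
$\alpha\in\Lin_\gamma$ with $\gamma<1$. Take $b=2$ and
$\alpha_0=m_0=\lceil\alpha\rceil$. For $n=1,2,\dots$, our machine runs the
approximator on $1^n$ and obtains an output $m_n$. It prints $m_n-2m_{n-1}$ if this
integer lies in $[-4,2]$. It blocks otherwise, or if the approximator rejects.
Between two stages it keeps only $n$ and $m_n$.

After $n$ digits the value is $m_n/2^n\ge\alpha$, which is (P1). If
$2^n\alpha\le m_n\le2^n\alpha+2$ for all $n$, then all differences lie in $[-4,2]$.
So (P3) holds for any $\tau\in(2^\gamma,2)$ and a large enough $C$. In a run that
prints $n$ digits, the stacks have height at most $a(n+1)$, for some constant $a$.

Now replace each stack by $q$ stacks. The $i$th symbol from the bottom is placed on
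stack number $i\bmod q$, and the control remembers the height modulo $q$. The
number of steps is unchanged, and the heights are at most $a(n+1)/q+1$. So (P2)
holds with $\kappa=4^{a/q}$. For large $q$ we have $\kappa\tau<2$, and
Proposition~\ref{p:encoding} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:digits}]
Item~\ref{i:all} implies Item~\ref{i:some}, which implies Item~\ref{i:cs} by
Proposition~\ref{p:upper} and Lemma~\ref{l:digits}.

Assume Item~\ref{i:cs}. By closure under complement, there are nondeterministic
linear-space machines $Z_0,Z_1$ such that $Z_i$ accepts $1^n$ if and only if
$\varepsilon_n=i$. We use one fixed universal machine, whose tape initially holds
the descriptions of $Z_0$ and $Z_1$. For $n=1,2,\dots$, it guesses $i\in\{0,1\}$ and
simulates $Z_i$ on $1^n$. If the simulation accepts, it prints $i-1$, clears its work
space and goes on to $n+1$. Stage $n$ uses space $O(n)$ on all runs, and can be
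completed in time $2^{O(n)}$. This gives the bounds in (P2) and (P3), with
constants $C,\kappa,\tau$ that do not depend on $b$.

Let $b>\kappa\tau$ and $\alpha_0=1/(b-1)$. A run that prints $n$ digits has value
\[
\sum_{j\le n}\varepsilon_jb^{-j}+\sum_{j>n}b^{-j}.
\]
This is at least $\alpha=\sum_j\varepsilon_jb^{-j}$, and tends to $\alpha$. So
Proposition~\ref{p:encoding} applies. The sequence affects the printer only through
its initial stack contents, and therefore the dimension is an absolute constant
$d_0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:nonneg}]
The two proofs above use the matrices only through Propositions~\ref{p:upper}
and~\ref{p:encoding}, and both propositions hold for $\rho_+$.
\end{proof}

\section{Conclusion and open questions}

We have shown that the joint spectral radii of integer tropical matrices include
all numbers computable in sublinear space, and are all computable in
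nondeterministic linear space. Their expansions with digits $0$ and $1$, in bases
$b\ge3$, are exactly the context-sensitive sequences.

The main remaining question is whether $\Rad=\Lin$. In our construction, the
restriction $\gamma<1$ comes from the two constraints on $\theta$. The scale of a
stage must be large enough for its errors to be penalised, and small enough for the
lengths of all stages to be summable. On the other hand, a proof that
$\Rad\ne\Lin$ would give, by Theorem~\ref{t:main}, an exponential lower bound on the
running time of all approximators of some element of $\Lin$. A weaker question is
whether $\Rad$ is closed under negation.

We have made no attempt to minimise $d_0$, and it would be interesting to know the
least dimension in which Theorem~\ref{t:digits} holds. Finally, the exponent $c$ of
Proposition~\ref{p:upper} decreases very quickly with the dimension in our proof,
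and we do not know its true order.

\end{document}
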